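\documentclass[12pt]{amsart}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[Virtual specialness of the virtual cactus group]{A Short Proof that the Virtual Cactus Group is Virtually Special Compact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dhanauta's theorem that the cube complex of the pure virtual cactus group has a compact special cover. A single invariant of hyperplanes excludes self-intersection, self-osculation and inter-osculation.
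\end{abstract}

\maketitle

\section{Introduction}

\subsection{Cactus groups and virtual cactus groups}

Cactus groups come from the moduli space of stable real curves of genus $0$ with $n+1$ marked points. This space has a tiling by associahedra, due to Kapranov and Devadoss~\cite{Kap93,Dev99}. Its fundamental group was described by Davis, Januszkiewicz and Scott using the dual cube complex~\cite{DJS03}. Ilin, Kamnitzer, Li, Przytycki and Rybnikov obtained the virtual cactus groups in a similar way from the moduli space of cactus flower curves~\cite{IKLPR23}.

Fix $n\geq 2$ and put $[n]=\{1,\dots,n\}$. For $1\leq i<j\leq n$, let $w_{ij}\in S_n$ be the reversal of the interval $[i,j]$. The \emph{cactus group} $C_n$ has one generator $s_{ij}$ for each such interval, subject to
\begin{enumerate}
\item $s_{ij}^2=1$,
\item $s_{ij}s_{kl}=s_{kl}s_{ij}$ when $[i,j]$ and $[k,l]$ are disjoint,
\item $s_{ij}s_{kl}=s_{w_{ij}(l)w_{ij}(k)}s_{ij}$ when $[i,j]$ contains $[k,l]$.
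\end{enumerate}
To form the \emph{virtual cactus group} $vC_n$, start from $C_n*S_n$ and impose $ws_{ij}w^{-1}=s_{w(i)w(j)}$ whenever $w\in S_n$ restricts to a translation on $[i,j]$. The assignments $s_{ij}\mapsto w_{ij}$ and $w\mapsto w$ map both groups onto $S_n$. The kernels are the \emph{pure} groups $PC_n$ and $PvC_n$.

Mostovoy embedded $PC_n$ in a right-angled Coxeter group whose generators are indexed by subsets of $[n]$~\cite{Mos19}, and Genevois proved that $C_n$ is virtually special compact~\cite{Gen22}. In the virtual case, one has $PvC_n\cong\pi_1(\widehat D_n)$ for a finite cube complex $\widehat D_n$ constructed in~\cite{IKLPR23}. We give a new proof of the following results of Dhanauta~\cite{Dha25}.

\begin{theorem}\label{thm:main}
The complex $\widehat D_n$ is finitely covered by a compact special cube complex $M_n$.
\end{theorem}

\begin{corollary}\label{cor:group}
The group $vC_n$ is virtually special compact.
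\end{corollary}

We use the same cover $M_n$ as \cite{Dha25}, and the same standard argument for two-sidedness. The difference lies in the other three conditions for specialness. The main difficulty in \cite{Dha25} is inter-osculation. It is excluded in \cite[Lemma~4.8]{Dha25} by following a path along one hyperplane, tracking how a set of letters is split up and reassembled, building by induction a companion path along a second hyperplane, and then showing that the two paths end at the same vertex.

We do not compare paths. Instead, we attach to each oriented edge of $M_n$ an explicit function, and check that across one square it changes only by a constant (Lemma~\ref{lem:invariant}). Two edges at a vertex span a square exactly when their functions have disjoint domains, or have nested domains and agree up to a constant on the smaller one. The three conditions follow together. The function was suggested by the parity count for pairs of letters that Dhanauta uses against self-osculation \cite[Lemma~4.5]{Dha25}, but no result of that paper is assumed. The proof also gives a special cover of degree at most $2^{n(n-1)}$, whereas $M_n$ has degree $2^{2^n-n-1}$ (Remark~\ref{rem:small}).

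As in \cite{Dha25}, linearity follows from the work of Haglund and Wise~\cite{HW08}.

\begin{corollary}\label{cor:linear}
The group $vC_n$ embeds in $GL_N(\Z)$ for some $N$.
\end{corollary}

\section{Definitions}

\subsection{Cube complexes, hyperplanes, and specialness}

We call the cubes of dimension $0$, $1$ and $2$ in a cube complex \emph{vertices}, \emph{edges} and \emph{squares}. The complex is \emph{nonpositively curved} (NPC) when all its vertex links are flag simplicial complexes.

\emph{Parallelism} is the equivalence relation on oriented edges generated by declaring opposite sides of a square equivalent when they point the same way. Two oriented edges are \emph{dual to the same hyperplane} when one is parallel to the other or to its reverse. A hyperplane is \emph{two-sided} when none of its dual oriented edges is parallel to its own reverse.

Consider two distinct oriented edges with the same initial vertex, dual to hyperplanes $H$ and $H'$. If they form a corner of a square, then $H$ and $H'$ \emph{intersect}. If they do not, then $H$ and $H'$ \emph{osculate}. When $H=H'$ we speak of \emph{self-intersection} and \emph{self-osculation}. A pair of hyperplanes that intersects somewhere and osculates somewhere is said to \emph{inter-osculate}.

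An NPC cube complex is \emph{special} when all its hyperplanes are two-sided and it has no self-intersection, self-osculation or inter-osculation. This is the convention of \cite{Dha25}. It excludes both the direct and the indirect self-osculations of \cite{HW08}. A group is \emph{virtually special compact} when some subgroup of finite index is isomorphic to $\pi_1$ of a compact special cube complex.

\subsection{Planar forests and words}

A \emph{word} is a sequence of at least two distinct elements of $[n]$, called its \emph{letters}. The \emph{type} $\cL(A)$ of a word $A$ is its set of letters, and $A^r$ is $A$ read backwards. A \emph{subword} of $A$ is a word formed by consecutive letters of $A$, in the same order. We count $A$ as a subword of itself.

Two words are \emph{compatible} if their types are disjoint or if one is a subword of the other. In particular, compatible words of the same type are equal. If $A$ and $B$ are compatible, their common letters form a (possibly empty) block of consecutive letters of $A$. Let $r_B(A)$ be the word obtained from $A$ by reversing this block. It has the same type as $A$, and $r_A(A)=A^r$.

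\begin{example}
For $A=1234$ and $B=23$ we have $r_B(A)=1324$ and $r_A(B)=32$. Neither $32$ nor $13$ is compatible with $A$.
\end{example}

We now describe the complex of \cite[Section~8]{IKLPR23}. A \emph{planar forest} is an unordered collection of planar rooted trees, with roots of valence $1$ and no vertices of valence $2$, whose non-root leaves are labelled bijectively by $[n]$. We draw the roots at the bottom. Let $E(\tau)$ be the set of edges of a forest $\tau$ that have at least two leaves above them. For $e\in E(\tau)$, the \emph{flip} $r_e(\tau)$ is obtained by mirroring the part of $\tau$ above $e$. The forest $d_e(\tau)$ is obtained by contracting $e$; if $e$ contains a root, the branches above $e$ become separate trees. Then
\[
\widehat D_n=\Big(\bigsqcup_{\tau}\ \{\tau\}\times[-1,1]^{E(\tau)}\Big)\Big/\sim,
\]
where, with the coordinate of $e$ written last,
\begin{equation}\label{eq:gluing}
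(\tau,(t,u))\sim(r_e(\tau),(t,-u)),\qquad (\tau,(t,1))\sim(d_e(\tau),t).
\end{equation}
If $|E(\tau)|=k$, the first rule identifies the cubes of the $2^k$ forests obtained from $\tau$ by flips. Each of these forests marks one corner of the resulting $k$-cube, namely its own corner $(1,\dots,1)$.

Reading the leaves above each $e\in E(\tau)$ from left to right turns $\tau$ into a set of $k$ pairwise compatible words. Every such set comes from exactly one forest: adjoin the $n$ single letters, take the Hasse diagram of containment with its left-to-right order, and attach a root to each maximal element. If $B$ is the word of $e$, then $d_e$ removes $B$ from the set, and $r_e$ replaces each word $A$ by $r_B(A)$. Thus \eqref{eq:gluing} says the following.

\begin{enumerate}
\item[(D1)] There is one vertex. The oriented edges are the words, where $\{A\}\times[-1,1]$ is oriented from $1$ to $-1$. The reverse of $A$ is $A^r$.
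\item[(D2)] The corners of $k$-cubes correspond bijectively to the sets of $k$ pairwise compatible words. Hence the link is a flag simplicial complex, and $\widehat D_n$ is NPC.
\item[(D3)] In the square with corner $\{A,B\}$, the side opposite to $A$ and pointing the same way is $r_B(A)$. It starts at the end of the side $B$.
\end{enumerate}

The proof of Theorem~\ref{thm:main} uses only these three facts. For the corollaries we also need the isomorphism $\pi_1(\widehat D_n)\cong PvC_n$ of \cite[Theorem~11.2]{IKLPR23}.

\section{\texorpdfstring{Finite cover for $\widehat D_n$}{Finite cover}}

Let $L$ be the set of all types, that is, of subsets of $[n]$ with at least two elements. We write elements of $(\Z/2\Z)^L$ as $s=(s_l)_{l\in L}$, and let $1_A$ be the basis vector indexed by $\cL(A)$. By (D1) and (D3), an edge has the same type as its reverse, and opposite sides of a square have the same type. So $A\mapsto 1_A$ defines a surjective homomorphism
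\[
\pi_1(\widehat D_n)\longrightarrow(\Z/2\Z)^L.
\]

\begin{definition}
Let $M_n$ be the cover of $\widehat D_n$ corresponding to the kernel of this homomorphism.
\end{definition}

This is the cover of \cite[Section~3]{Dha25}. It is compact and NPC, being a finite cover of $\widehat D_n$. Its vertices are the vectors $s\in(\Z/2\Z)^L$. Its oriented edges are the pairs $(A,s)$, where $(A,s)$ is the lift of $A$ running from $s$ to $s+1_A$. By (D2), distinct edges $(A,s)$ and $(B,s)$ form a corner of a square if and only if $A$ and $B$ are compatible.

For compatible words $A$ and $B$, consider the move
\begin{equation}\label{eq:move}
(A,s)\longmapsto\big(r_B(A),\,s+1_B\big).
\end{equation}
When $B=A$ it reverses the edge. When $B\neq A$ it carries the edge across a square, by (D3). Therefore the moves with $B\neq A$ generate parallelism, and two oriented edges are dual to the same hyperplane if and only if they are joined by a sequence of moves. In particular, all edges dual to a given hyperplane have the same type.

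\section{\texorpdfstring{$M_n$}{Mn} is a Special Cube Complex}

\begin{lemma}\label{lem:twosided}
Every hyperplane of $M_n$ is two-sided.
\end{lemma}

\begin{proof}
A move \eqref{eq:move} with $B\neq A$ has $\cL(B)\neq\cL(A)$, so it preserves the coordinate $s_{\cL(A)}$. Reversing the edge changes this coordinate.
\end{proof}

From now on we add subsets of $[n]$ by symmetric difference, that is, as vectors in $(\Z/2\Z)^n$. For a word $A$, a letter $a$ of $A$ and a vertex $s$, define two subsets of $[n]$:
\[
p_A(a)=\{\text{letters that come before $a$ in $A$}\},\qquad
q_s(a)=\sum_{l\in L,\ a\in l}s_l\cdot\big(l\setminus\{a\}\big).
\]
To the oriented edge $(A,s)$ we attach the function
\[
f_{A,s}=p_A+q_s\colon\ \cL(A)\longrightarrow(\Z/2\Z)^n.
\]
The first term detects subwords. The second depends only on the vertex, and compensates for the way the first changes along a hyperplane.

\begin{lemma}\label{lem:subword}
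Let $A,B$ be words with $\cL(B)\subseteq\cL(A)$. Then $B$ is a subword of $A$ if and only if $p_A+p_B$ is constant on $\cL(B)$.
\end{lemma}

\begin{proof}
If $B$ is a subword of $A$, then every value of $p_A+p_B$ is the set of letters of $A$ that come before $B$.

Conversely, suppose that $p_A+p_B$ is constant, and let $b$ immediately follow $a$ in $B$. Then
\[
p_A(a)+p_A(b)=p_B(a)+p_B(b)=\{a\}.
\]
The set on the left consists of whichever of $a,b$ comes first in $A$, together with all letters of $A$ strictly between them. So $b$ immediately follows $a$ in $A$ as well. Since this holds for each consecutive pair in $B$, the word $B$ is a subword of $A$.
\end{proof}

\begin{lemma}\label{lem:invariant}
If $(A,s)$ and $(A',s')$ are dual to the same hyperplane, then $f_{A,s}$ and $f_{A',s'}$ differ by a constant.
\end{lemma}

\begin{proof}
It is enough to consider one move \eqref{eq:move}. Put $l=\cL(A)$ and $m=\cL(B)$, so that the move reverses the block $l\cap m$ of $A$ and changes the coordinate $s_m$.

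If $a\in l\setminus m$, then neither $p_A(a)$ nor $q_s(a)$ changes. If $a\in l\cap m$, then the other letters of the block pass to the opposite side of $a$. So $p_A(a)$ changes by $(l\cap m)\setminus\{a\}$, while $q_s(a)$ changes by $m\setminus\{a\}$. Hence
\[
f_{A',s'}(a)+f_{A,s}(a)=
\begin{cases}
\varnothing & \text{if } a\in l\setminus m,\\
m\setminus l & \text{if } a\in l\cap m.
\end{cases}
\]
Since $l$ and $m$ are nested or disjoint, one of the three sets $l\setminus m$, $m\setminus l$, $l\cap m$ is empty. In each case the right-hand side does not depend on $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We know that $M_n$ is compact and NPC, and that its hyperplanes are two-sided. For two edges $(A,s)$ and $(B,s)$ at the same vertex, the terms $q_s$ cancel, and so $f_{A,s}+f_{B,s}=p_A+p_B$. Thus, when $\cL(B)\subseteq\cL(A)$, Lemma~\ref{lem:subword} gives
\begin{equation}\label{eq:test}
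B\text{ is a subword of }A\iff f_{A,s}+f_{B,s}\text{ is constant on }\cL(B).
\end{equation}
By Lemma~\ref{lem:invariant}, the condition on the right depends only on the hyperplanes dual to the two edges.

Suppose that $(A,s)$ and $(B,s)$ are dual to the same hyperplane. Then $\cL(A)=\cL(B)$ and $f_{A,s}+f_{B,s}$ is constant, so $A=B$ by \eqref{eq:test}. Hence no hyperplane self-intersects or self-osculates.

Now suppose that $H$ and $H'$ intersect, and take any two distinct oriented edges with the same initial vertex, dual to $H$ and $H'$ respectively. If their types are disjoint, they form a corner of a square. Otherwise, at a corner where $H$ and $H'$ intersect, one of the two words is a subword of the other. By \eqref{eq:test}, the same is true of our two edges, so again they form a corner of a square. Hence $H$ and $H'$ do not osculate.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:group} and~\ref{cor:linear}]
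The group $\pi_1(M_n)$ has finite index in $\pi_1(\widehat D_n)\cong PvC_n$, and hence in $vC_n$. This gives Corollary~\ref{cor:group}. By \cite{HW08}, the fundamental group of a compact special cube complex has a faithful finite-dimensional representation over $\Z$. Inducing such a representation from $\pi_1(M_n)$ to $vC_n$ gives Corollary~\ref{cor:linear}.
\end{proof}

\begin{rem}\label{rem:small}
The same argument gives a special cover of degree at most $2^{n(n-1)}$. There are $\binom n2$ pairs $(i,k)$ of the form $(\min l,|l|)$ with $l\in L$. For each of them, let $c_{ik}(s)$ be the sum of the coordinates $s_l$ with $\min l=i$ and $|l|=k$. Let $K$ be the subgroup of all $s$ such that every $c_{ik}(s)$ and every $q_s(a)$ vanishes. The vanishing of $q_s$ amounts to the $\binom n2$ equations $\sum_{l\supseteq\{a,b\}}s_l=0$, where $a<b$. So the cover $M_n/K\to\widehat D_n$ has degree at most $2^{n(n-1)}$.

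The oriented edges of $M_n/K$ are the pairs $(A,s+K)$, with the same moves \eqref{eq:move}, and both $f_{A,s}$ and $c_{ik}(s)$ depend on $s$ only through $s+K$. Distinct compatible words cannot have both the same least letter and the same length. Therefore the proof of Lemma~\ref{lem:twosided} works with $c_{ik}(s)$ in place of $s_{\cL(A)}$, where $i=\min\cL(A)$ and $k=|\cL(A)|$. The rest of the proof is unchanged.
\end{rem}

\end{document}
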